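# Spin Rigidity and the Nonabelian Chern–Simons Term in the Spinon Gas

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** The nonabelian Landau–Ginzburg theory of the singlet quantum Hall effect is built on the spin factor of the Halperin–Haldane wave function. It assumes that this factor has short ranged spin correlations, fixes the Chern–Simons level by a consistency argument, and postulates the cubic term. We prove all three statements, for the spinon wave function of $SU(n)$ with any $n\ge2$. Non-singlet correlations decay as a stretched exponential. Spin correlation functions of every order, for suitably separated sources, are given by the level one Wess–Zumino–Witten functional with a stretched-exponentially small error. We also obtain the perfect screening sum rule and a weak form of the criterion for semion statistics. There is no small parameter, and for $n\geq3$ the associated plasma has no charge conjugation symmetry.

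## Content

I. INTRODUCTION.
i) General remarks. ii) The spinon wave function and the results.

II. SPIN RIGIDITY AND CHERN–SIMONS THEORY.
i) The spinon plasma. ii) Spin rigidity. iii) The $SU(n)_{k=1}$ Chern–Simons term. iv) Sum rule and spinon statistics.

III. CONCLUSION.

## I. INTRODUCTION

### i) General remarks

The Halperin–Haldane singlet is the product of a charge (holon) wave function and a spin (spinon) wave function [1,2]. The spin factor

$$\Psi^{(2)}=\prod_{i<j}(z_i^+-z_j^+)^{1/2}(z_i^--z_j^-)^{1/2}\prod_{i,j}(z_i^+-z_j^-)^{-1/2}$$

is the semion gas of Girvin et al. [3]. Working with this factor, Balatsky [1] introduced a gauge potential whose flux is the spin density, and argued that its action is the $SU(2)_{k=1}$ Chern–Simons (CS) term. The argument assumes that the plasma $|\Psi^{(2)}|^2$ screens. It chooses the coefficient to match semion statistics. As Ref. [1] notes, it does not produce the cubic term.

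The nonabelian CS description of spin response is now standard [4], as is the relation between trial states and conformal blocks [5,6]. Passing from a wave function to its topological field theory, however, uses screening as a hypothesis [7].

Debye screening is a theorem at weak coupling [8] and at the free fermion point of the two-component plasma [9]. The spinon plasma is in neither regime. Spectral gaps have recently been proved for Laughlin and Moore–Read Hamiltonians [10,11], but those states are spinless and live in a magnetic field. Spinons are neutral, so their correlation length has to be generated by the interaction.

Our main idea is to freeze all spinons except those of one spin component. The frozen particles act on the others as a magnetic field with a favorable sign. Hörmander's $\bar\partial$ identity [12] then applies, and gives decay by the method of Agmon and Helffer–Sjöstrand [13].

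### ii) The spinon wave function and the results

We work on the sphere of unit diameter, with stereographic coordinate $z$, normalized area measure $d\mu$, and chordal distance

$$d(z,w)=|z-w|\,(1+|z|^2)^{-1/2}(1+|w|^2)^{-1/2}.$$

Fix $n\ge2$ and put $\gamma=1/n$. For $N=nM$ particles with spins $\sigma_i\in\{1,\dots,n\}$, also called species, let $\Phi_M$ be the Slater determinant of the orbitals $z^ke_a$, $0\le k<M$, $1\le a\le n$. It is an $SU(n)$ singlet and a holomorphic section of $\mathcal O(M-1)$ in each variable. We use the rotation invariant pointwise norm on sections. The spinon wave function is

$$\Psi=\Phi_M\prod_{i<j}(z_i-z_j)^{-\gamma}, \tag{I.1}$$

which is $\Psi^{(2)}$ for $n=2$. Its weight is that of an $n$-component plasma,

$$|\Psi|^2=\prod_{i<j}d_{ij}^{\,2e_{ij}},\qquad e_{ij}=\delta_{\sigma_i\sigma_j}-\gamma ,\qquad d_{ij}=d(z_i,z_j).$$

As in Ref. [1], we use a coherent superposition $\Phi$ of particle numbers. With $W=\prod_{i<j}d_{ij}^{-2\gamma}$, put

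$$(u,v)=\sum_M\frac{\zeta^N}{N!}\int u^\dagger v\,W\,d\mu^N,\qquad \Xi=(\Phi,\Phi),\qquad\langle O\rangle=\frac{(\Phi,O\Phi)}{\Xi}. \tag{I.2}$$

We write the fugacity as $\zeta=L^{1+\gamma}$. By scaling, $1/L$ is the microscopic length, and $L\to\infty$ is the thermodynamic limit. We assume throughout that $L$ is large. Probabilities $\mathbb P$ refer to the plasma.

For a smooth matrix function $f$, let $S(f)=\sum_jf(z_j)_j$, where the outer subscript indicates the spin acted on. More generally, call $A$ *admissible* if, for each $M$:

- $A$ is a smooth function of the positions, with values in operators on the spins, and it commutes with permutations of the particles;
- $A$ changes at most $p$ spins;
- the norms of $A$ and $\bar\partial_iA$ are at most $\Lambda_A(1+N)^p$;
- $\bar\partial_iA=0$ unless $z_i$ lies in a given set $K_A$.

Products of the $S(f)$ are admissible, with $K_A$ the union of the supports of the $\bar\partial f$. Positive constants $c,C$ may depend on $n$ and $p$, but never on $L$.

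**Theorem 1.** *Let $A,B$ be admissible, with $K_A$ and $K_B$ at distance $D$. If $A$ raises the number of particles of species 1 by one, then*

$$|\langle A^\dagger B\rangle|\le \Lambda_A\Lambda_B\,L^C\exp[-c\,(LD)^{2/3}]. \tag{I.3}$$

The $SU(n)$ conjugates of the matrix unit $E_{12}$ span $sl_n$. So (I.3) bounds the correlation of any component of the spin density with any distant admissible operator.

The level one Wess–Zumino–Witten action [14] is

$$I[g]=-\frac1{2\pi}\int{\rm tr}\,(g^{-1}\partial g\;g^{-1}\bar\partial g)\,d^2z+\frac{i}{12\pi}\int_{\rm ball}{\rm tr}\,(g^{-1}dg)^3 ,$$

with the orientation for which

$$\delta I=-\frac1\pi\int{\rm tr}\big[g^{-1}\partial g\;\bar\partial(g^{-1}\delta g)\big]d^2z. \tag{I.4}$$

**Theorem 2.** *Let $f_1,\dots,f_q$ be fixed smooth $sl_n$-valued functions such that the $\bar\partial f_a$ have pairwise disjoint supports. Then*

$$\langle S(f_1)\cdots S(f_q)\rangle=\partial_{t_1}\cdots\partial_{t_q}\,e^{-I[e^{t_1f_1}\cdots e^{t_qf_q}]}\Big|_{t=0}+O(e^{-cL^{2/3}}). \tag{I.5}$$

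The constants in (I.5) may depend on the $f_a$.

## II. SPIN RIGIDITY AND CHERN–SIMONS THEORY

### i) The spinon plasma

We need three facts about the plasma. Let $\eta$ denote the configuration of all particles of species other than 1. We call these particles *frozen*.

**Lemma 1.** *$\Xi$ is finite, and $\mathbb P(M)\le(CL^{n+1})^M/M!$.*

*Proof.* By Cauchy's identity, $|\Psi|^2=\prod_{a<b}|\mathcal C_{ab}|^{2/n}$, where $\mathcal C_{ab}$ is the chordal Cauchy determinant of species $a$ and $b$. Put $\Gamma=2(n-1)/n\in[1,2)$. Expanding the determinant gives $\|\mathcal C_{ab}\|_{L^\Gamma}\le M!\,C^M$.

Each species occurs in $n-1$ factors. The generalized Hölder inequality [15] therefore bounds $\int|\Psi|^2$ by $(M!\,C^M)^{n-1}$. Multiply by $\zeta^N/(M!)^n$ and use $\Xi\ge1$. ∎

Every fixed moment of $N$ is thus bounded by a power of $L$. We may restrict to $M\le L^{n+2}$, with error $O(e^{-L})$ in any such moment.

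**Lemma 2.** *Let $\rho^2\le\gamma/3$. Let $r$ be the smallest $|z_j|$ in the disc $|z|<\rho$, or $r=\rho$ if the disc is empty.*

*(a) Given $N$ and a particle at the origin, which is not counted in $r$, we have $\mathbb E(\rho/r)^{\gamma/2}\le N$.*

*(b) Given any $\eta$ with no points in the disc, we have $\mathbb E(\rho/r)^{1/2}\le C$.*

*Proof.* Condition also on the particles outside the disc, and on the number and species of those inside, listed in the order $|z_1|<\dots<|z_k|$. Put $\lambda_l=z_l/z_{l+1}$, with $z_{k+1}=\rho$. The $\lambda_l$ range over the unit polydisc, and $r=\rho\prod|\lambda_l|$.

By neutrality, the chordal factors and $d\mu$ give each particle the weight $(1+|z|^2)^{-1-\gamma}$. On the disc this is $|z|^{-\gamma}$ times an increasing function of $|z|$. For $i<j$ write $|z_i-z_j|=|z_j|\,|1-z_i/z_j|$, and factor the interactions with outside particles in the same way. The conditional measure becomes

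$$F(\lambda)\prod_l|\lambda_l|^{\kappa_l}\frac{d^2\lambda_l}{|\lambda_l|^2},\qquad \kappa_l=(2-\gamma)l+2\sum_{i<j\le l}e_{ij}.$$

In case (a), the sum includes the particle $i=0$ at the origin.

Here $F$ is the exponential of a pluriharmonic function, times an increasing function of the $|\lambda_l|$. Its angular average therefore increases with each $|\lambda_l|$. Harris's inequality for product measures gives

$$\mathbb E(\rho/r)^s\le\prod_{l\le k}(1-s/\kappa_l)^{-1}.$$

In case (a), the matrix $(e_{ij})$ is positive semidefinite with diagonal $1-\gamma$. Hence $2\sum e_{ij}\ge-(l+1)(1-\gamma)$, and $\kappa_l\ge\gamma l$. For $s=\gamma/2$ the product is at most $k+1\le N$.

In case (b), all $e_{ij}$ equal $1-\gamma$, so $\kappa_l\ge l(l+1)/2$. For $s=1/2$ the infinite product converges. ∎

Part (a) and a union bound give

$$\mathbb P\big(\min d_{ij}<s,\ M\le L^{n+2}\big)\le L^Cs^{\gamma/2}. \tag{II.1}$$

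From now on put $\rho=C_0/L$, with $C_0$ a large constant. Choose a maximal $\rho$-separated set on the sphere, and call its points *sites*. A site $x$ is *empty* if the geodesic disc $B(x,\rho/2)$ contains no frozen particle. These discs are disjoint.

**Lemma 3.** *Any $k$ given sites are all empty with probability at most $(c\,C_0^{n+1})^{-k}$.*

*Proof.* Let $Z(\eta)=\zeta^N(M!)^{-1}\int|\Psi|^2d\mu^M$, integrated over species 1. Suppose that $x$ is empty. Given the particles of species 1, let $r$ be their distance from $x$, capped at $\rho/2$. Insert one new particle of each species, independently and uniformly in $B(x,r)$.

The new cluster is neutral, so its logarithmic interaction with the old particles has mean zero. By Jensen's inequality, the corresponding factor has mean at least 1. The interactions within the cluster contribute at least $(2r)^{-(n-1)}$.

The new particle of species 1 is the one nearest to $x$. The $M+1$ choices of its label thus give disjoint sets of configurations, which compensates for the change from $M!$ to $(M+1)!$. By Lemma 2(b),

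$$\int_{B(x,\rho/2)^{n-1}}Z(\eta\cup b)\,d\mu^{n-1}(b)\ \ge\ c\,\zeta^n\,\mathbb E[r^{n+1}|\eta]\,Z(\eta)\ \ge\ c\,C_0^{n+1}Z(\eta).$$

Iterate over the $k$ sites and integrate over $\eta$. The left side becomes the weight of the event that each disc contains exactly one particle of each frozen species. That weight is at most $\Xi$. ∎

### ii) Spin rigidity

Fix $M$ and $\eta$ in the sector with $M+1$ particles of species 1. In these variables a wave function is an antisymmetric section of $\mathcal O(M-1)$. **No nonzero such section is holomorphic**, since there are only $M$ orbitals. We now make this rigidity local.

For $0<\epsilon\le\rho/2$, use the weight

$$\omega=\prod_{i<j}d_{ij}^{-2\gamma}\prod_i\prod_{b\in\eta}\big(d(z_i,b)^2+\epsilon^2\big)^{-\gamma}.$$

Let $\mathcal G$ be the union of the discs $B(x,2\rho)$ over nonempty sites $x$. For a function $\theta$ on the sphere, let $e^\theta$ multiply the $i$-th component of a $(0,1)$-form by $e^{\theta(z_i)}$.

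**Proposition 4.** *There are constants $c_0,C$, independent of $M,\eta,\epsilon$, with the following property. Let $\theta$ be Lipschitz, with*

$$|\nabla\theta|\le \frac{c_0\,\mathbf 1_{\mathcal G}}{\rho\sqrt{\log(1/\epsilon)}} .$$

*Let $u,u'$ be smooth antisymmetric sections such that $u,u',\bar\partial u,\bar\partial u'\in L^2(\omega)$. Then*

$$|(u',u)_\omega|\le C\,\|e^{-\theta}\bar\partial u'\|_\omega\,\|e^{\theta}\bar\partial u\|_\omega. \tag{II.2}$$

*Proof.* Steps 1–3 justify a limit at fixed $M,\eta,\epsilon$, and their constants may depend on these data. The uniform estimates are in Steps 4 and 5.

*Step 1: regularization.* In coordinates, the weight together with the fiber metric and $d\mu$ is a constant times $e^{-\varphi}\prod d^2z_i$, where

$$\varphi=\gamma\sum_{i<j}\log|z_i-z_j|^2+\sum_i\varphi_1(z_i),$$

$$\varphi_1(z)=(1+\gamma)\log(1+|z|^2)+\gamma\sum_{b}\log\big[|z-b|^2+\epsilon^2(1+|z|^2)(1+|b|^2)\big].$$

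Every term is plurisubharmonic. The function $\kappa=(1+|z|^2)^2\partial\bar\partial\varphi_1$ satisfies $\kappa\ge1$ everywhere. It also satisfies $\kappa\ge c\,\epsilon^{-2}$ on each disc $B(b,\epsilon)$, $b\in\eta$.

Replace $d_{ij}^2$ by $d_{ij}^2+\tau^2$. This gives a smooth weight $\omega_\tau$, and $\omega_\tau\uparrow\omega$ as $\tau\downarrow0$. For a $(0,1)$-form $v$, put $\xi_i=(1+|z_i|^2)^2v_i$. The Bochner–Kodaira–Hörmander identity [12] reads

$$Q_\tau(v):=\|\bar\partial v\|_\tau^2+\|\bar\partial^*v\|_\tau^2=\sum_{i,j}\|\bar\nabla_jv_i\|_\tau^2+\sum_i\|\kappa(z_i)^{1/2}v_i\|^2_\tau+P_\tau(v).$$

Here $P_\tau$ is the curvature contribution of the pair terms. Differentiating them gives

$$P_\tau(v)\ge\gamma\sum_{i<j}\Big\|\frac{\tau\,d_{ij}}{d_{ij}^2+\tau^2}\,(\xi_i\partial_i+\xi_j\partial_j)\log d_{ij}^2\Big\|_\tau^2. \tag{II.3}$$

Let $v^\tau$ solve $(\bar\partial\bar\partial^*+\bar\partial^*\bar\partial)v^\tau=\bar\partial u$. It is antisymmetric. Since $Q_\tau\ge\|\cdot\|_\tau^2$, we have $Q_\tau(v^\tau)\le\|\bar\partial u\|^2_\omega$. The holomorphic projection of $u$ is antisymmetric, hence zero. The Hodge theorem gives $u=\bar\partial^*v^\tau$, so $(u',u)_\tau=(\bar\partial u',v^\tau)_\tau$.

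Along a subsequence, $\omega_\tau^{1/2}v^\tau$ and $\omega_\tau^{1/2}\bar\nabla v^\tau$ converge weakly in $L^2$ to $\omega^{1/2}v$ and $\omega^{1/2}\bar\nabla v$, for some form $v$. In the limit,

$$(u',u)_\omega=(\bar\partial u',v)_\omega,\qquad \mathsf q(w,v)=(w,\bar\partial u)_\omega, \tag{II.4}$$

where

$$\mathsf q(w)=\sum_{i,j}\|\bar\nabla_jw_i\|_\omega^2+\sum_i\|\kappa(z_i)^{1/2}w_i\|_\omega^2 .$$

The second equation in (II.4) holds for all smooth $w$ supported away from the diagonals, because the pair curvature tends to zero there.

*Step 2: $v$ vanishes on the diagonals.* Fix $j\ne k$ and a test function $\chi$ that is supported in a chart and symmetric in $z_j,z_k$. Let $c_\tau(z)=1/z$ for $|z|\ge\tau$, and $c_\tau(z)=\bar z/\tau^2$ otherwise. Consider

$$T_\tau=\int\chi\,\xi_i^\tau\;(\bar\partial c_\tau)(z_j-z_k).$$

If $i\notin\{j,k\}$, this vanishes by antisymmetry. If $i\in\{j,k\}$, antisymmetry lets us replace $\xi_i^\tau$ by $\pm\frac12(\xi_j^\tau-\xi^\tau_k)$.

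On the tube $|z_j-z_k|\le\tau$ we have $\omega_\tau\ge c\tau^{-2\gamma}$. Since $Q_\tau(v^\tau)$ is bounded, (II.3) gives $\int_{\rm tube}|\xi_j^\tau-\xi_k^\tau|^2\le C\tau^{2+2\gamma}$ on the support of $\chi$. Hence $T_\tau=O(\tau^\gamma)$.

Integrate by parts in $z_j$. The function $|c_\tau|^2/\omega_\tau$ is dominated by the integrable function $C|z_j-z_k|^{2\gamma-2}$. We may therefore pass to the limit:

$$\int\frac{\bar\partial_j(\chi\xi_i)}{z_j-z_k}=0 .$$

The restriction of $\chi$ to the diagonal is arbitrary. By Cauchy's formula, for almost all values of the other variables, the circular means of $\xi_i$ in $z_j$ about $z_k$ tend to zero.

*Step 3: approximation.* Let $\xi$ be a compactly supported function of one variable with $\xi,\bar\partial\xi\in L^2(|z|^{-2\gamma})$, whose circular means about $0$ tend to zero. Then

$$\int|\xi|^2|z|^{-2-2\gamma}\le C\int|\bar\partial\xi|^2|z|^{-2\gamma}. \tag{II.5}$$

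To see this, write $\xi=\sum_mr^mw_m(r)e^{im\phi}$. For each mode, (II.5) is Hardy's inequality

$$\int|w_m|^2r^{2s-1}dr\le s^{-2}\int|w_m'|^2r^{2s+1}dr,\qquad s=m-\gamma,\quad |s|\ge\gamma .$$

When $s<0$, it requires $w_m(0)=0$. This follows from square integrability if $m<0$, and from the hypothesis if $m=0$.

By (II.5), in any one variable $z_j$ we can cut $\xi_i$ off near the other particles, with convergence of both $\xi_i$ and $\bar\partial_j\xi_i$. Integration by parts is then legitimate and gives

$$\int|\partial_j\xi_i-(\partial_j\varphi)\xi_i|^2e^{-\varphi}d^2z_j=\int\big(|\bar\partial_j\xi_i|^2+(\partial\bar\partial\varphi_1)|\xi_i|^2\big)e^{-\varphi}d^2z_j. \tag{II.6}$$

So the full covariant gradient of $v_i$ is square integrable. The diagonals have real codimension two, hence zero capacity. Truncating $|v_i|$ and using logarithmic cutoffs, we approximate $v$ in the norm $\mathsf q$ by smooth forms supported away from the diagonals. The same then holds for $e^{2\theta}v$, so we may put $w=e^{2\theta}v$ in (II.4).

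*Step 4: the frozen particles generate a mass.* Let $w$ be smooth and supported away from the diagonals. Regard its weighted pointwise norm $y=|w_i|\,\omega^{1/2}$ as a function of $z_i$. Equation (II.6), with $j=i$, and the diamagnetic inequality bound $\int(|\nabla y|^2+\kappa y^2)$ by a constant times the corresponding part of $\mathsf q(w)$.

If the site $x$ is nonempty, choose $b\in\eta\cap B(x,\rho/2)$. The two-dimensional Poincaré inequality with a small reference disc gives

$$\int_{B(x,2\rho)}y^2\le C\rho^2\log\frac1\epsilon\,\Big(\int_{B(x,2\rho)}|\nabla y|^2+\epsilon^{-2}\int_{B(b,\epsilon)}y^2\Big).$$

The last term is controlled by $\kappa$, and the discs $B(x,2\rho)$ have bounded overlap. Hence

$$\sum_i\|\mathbf 1_{\mathcal G}(z_i)\,w_i\|_\omega^2\le C\rho^2\log(1/\epsilon)\;\mathsf q(w). \tag{II.7}$$

The constant is uniform, and the inequality extends to the closure of these forms.

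*Step 5: Agmon's estimate.* For small $c_0$, (II.7) gives

$${\rm Re}\,\mathsf q(e^{2\theta}v,v)=\mathsf q(e^\theta v)-\sum_i\big\||\bar\partial\theta(z_i)|\,e^{\theta(z_i)}v_i\big\|_\omega^2\ \ge\ \tfrac12\mathsf q(e^\theta v)\ \ge\ \tfrac12\|e^\theta v\|_\omega^2 .$$

The second equation in (II.4) now gives $\|e^\theta v\|_\omega\le2\|e^\theta\bar\partial u\|_\omega$. The first gives (II.2). ∎

**Proof of Theorem 1.** Normalize $\Lambda_A=\Lambda_B=1$. Put $t=(LD)^{2/3}$ and $\epsilon=e^{-t}$. By Lemma 1, we may assume that $t\ge C\log L$ and $M\le L^{n+2}$.

In $(A\Phi,B\Phi)$, replace $d^2$ by $d^2+\epsilon^2$ in each factor of $W$ that joins species 1 to a frozen particle. This decreases $W$. The relative change is at most $N^2\epsilon$, unless some distance is below $\sqrt\epsilon$. By (II.1), the resulting error in $\langle A^\dagger B\rangle$ is at most $L^Ce^{-ct}$.

Let $k=\lfloor D/4\rho\rfloor$. A *chain* is a sequence of $k$ distinct sites with consecutive distances at most $2\rho$. There are at most $L^2C^k$ chains. Fix $C_0$ large. By Lemma 3, the probability that some chain has at least $k/2$ empty sites is at most $CL^2e^{-k}$.

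Call $\eta$ *bad* if some chain has more than $3k/4$ empty sites. The operator $A$ changes at most $p\le k/4$ spins. So the part of $A\Phi$ with bad $\eta$ has squared norm at most $\Xi L^Ce^{-k}$. Since $k\ge ct$, this part is negligible.

Now let $\eta$ be good, and consider any path from $K_B$ to $K_A$. The sites within distance $\rho$ of the path contain a chain, and at least $k/4$ sites of that chain are nonempty. For each such site $x$, the path spends length at least $\rho$ in $B(x,2\rho)$. By bounded overlap, it spends length at least $cD$ in $\mathcal G$.

Define $\theta(z)$ as $c_0/(\rho\sqrt t)$ times the infimum of the length spent in $\mathcal G$, over paths from $K_B$ to $z$. Then $\theta=0$ on $K_B$, and

$$\theta\ge cLD/\sqrt t=ct\qquad\text{on }K_A.$$

Apply Proposition 4 with $u'=A\Phi$ and $u=B\Phi$, restricted to the given $\eta$. Since $\Phi$ is holomorphic, $\bar\partial_iu=(\bar\partial_iB)\Phi$ vanishes unless $z_i\in K_B$, and likewise for $u'$. Integrating over good $\eta$, summing over $M$, and using the Cauchy–Schwarz inequality gives (I.3). ∎

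### iii) The $SU(n)_{k=1}$ Chern–Simons term

The statistical gauge potential of Ref. [1] is, up to normalization, the Cauchy transform of the spin density:

$$J_X(x)=\sum_j\frac{X_j}{x-z_j}={\rm tr}\,X\mathcal A(x),\qquad X\in sl_n .$$

Here $\mathcal A_{cd}(x)=\sum_j(E_{dc})_j/(x-z_j)$. Acting on a singlet, $J_X(x)\,dx$ transforms as a one-form under rotations of the sphere.

Introduce commuting parameters with $t_a^2=0$, and put

$$g=\prod_a(1+t_af_a),\qquad G=\bigotimes_jg(z_j)=\prod_a\big(1+t_aS(f_a)\big).$$

Estimates below are understood coefficient by coefficient. The next result says that a spin rotation locks the gauge potential to a pure gauge. Its normalization is the level.

**Proposition 5.** *Uniformly for $x$ at a fixed positive distance from the supports of the $\bar\partial f_a$,*

$$\big\langle G\,\big[J_X(x)+{\rm tr}\,X\,g^{-1}\partial g(x)\big]\big\rangle=O(e^{-cL^{2/3}}). \tag{II.8}$$

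*Proof.* We create the current by fusing $n$ spinons, and apply Theorem 1 to the fused cluster.

Rotate $x$ to the origin. By $SU(n)$ invariance it suffices to take $X=E_{21}$. The bra is invariant under constant $SL_n$ transformations. We may therefore replace $g$ by $g(0)^{-1}g$, and assume $g(0)=1$.

Let $\delta=e^{-c'L^{2/3}}$ and $R=\delta^{1/4}$, and restrict to $M\le L^{n+2}$. Consider $N+n$ particles, of which $x_1,\dots,x_n$ lie within $(n+1)\delta$ of the origin, while $z_1,\dots,z_N$ satisfy $|z_j|\ge R$. Put $P=\prod_j(-z_j)$, and let $\varepsilon$ be the antisymmetric singlet of the $n$ cluster spins. We claim that

$$\Phi_{M+1}=\pm P\Big[\Big(1+\sum_bx_b\,\mathcal A(0)_b\Big)\varepsilon\otimes\Phi_M+O\big((N\delta/R)^2\big)\,|\Phi_M|\Big]. \tag{II.9}$$

Suppose first that the cluster spins $c_1,\dots,c_n$ are distinct. The Vandermonde formula shows that this component of $\Phi_{M+1}$ is

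$$\pm\,\varepsilon_{c_1\dots c_n}\prod_b\prod_{j:\,\sigma_j=c_b}(x_b-z_j)\;\Phi_M .$$

Taylor expansion gives (II.9) for these components. The remainder in (II.9) is $SU(n)$ invariant. The $SU(n)$ translates of the zero weight space span $(\mathbb C^n)^{\otimes n}$, because every irreducible constituent has a zero weight. The bound therefore holds for all components.

Since $g$ is holomorphic near the origin, $g(x_b)=1+x_bg'(0)+O(\delta^2)$. Applying $G$ to (II.9) thus replaces $\Phi_M$ by $G\Phi_M$, and $\mathcal A(0)$ by $Y=\mathcal A(0)+g'(0)$, with $G$ acting to the left of $Y$. In particular, the component of $G\Phi_{M+1}$ with cluster spins $(1,1,3,\dots,n)$ is

$$\pm P\big[(x_2-x_1)\,G\,Y_{12}\,\Phi_M+O(L^C\delta^2/R^2)\,|\Phi_M|\big]. \tag{II.10}$$

The quantity $Y_{12}$ is the bracket in (II.8).

Choose a smooth radial $\chi\ge0$, not identically zero, supported in $|z|<1/4$. Choose a smooth $\psi$, with values in $[0,1]$, equal to $0$ for $|z|\le1$ and to $1$ for $|z|\ge2$. For $M\le L^{n+2}$, define

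$$A=\sum_{i_1,\dots,i_n}\ \prod_{b=1}^n\chi(z_{i_b}/\delta-b)\prod_{j\notin\{i_b\}}\psi(z_j/R)\;(E_{11})_{i_1}(E_{12})_{i_2}(E_{33})_{i_3}\cdots(E_{nn})_{i_n},$$

where the indices $i_b$ are distinct. Put $A=0$ for larger $M$. This operator is admissible, with $\Lambda_A\le C/\delta$ and $K_A=\{|z|\le2R\}$. It raises the number of particles of species 1 by one. Theorem 1 gives

$$|\langle A^\dagger G\rangle|\le C\delta^{-1}e^{-cL^{2/3}}.$$

We now evaluate the same quantity directly. It pairs the $(1,2,\dots,n)$ component of (II.9) with (II.10). The cluster contributes $\prod_{b,j}d(x_b,z_j)^{-2\gamma}$ to $W$. Because $n\gamma=1$, this cancels the squared norm of $P$, up to a factor $1+O(N\delta/R)$. Therefore

$$\langle A^\dagger G\rangle=k_\delta\Big[\Big\langle\prod_j\psi(z_j/R)\;G\,Y_{12}\Big\rangle+O(L^C\delta^{1/2})\Big],$$

where

$$k_\delta=\zeta^n\int(x_2-x_1)\prod_b\chi(x_b/\delta-b)\prod_{b<b'}d(x_b,x_{b'})^{-2\gamma}\,d\mu^n .$$

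On the support, ${\rm Re}(x_2-x_1)\ge\delta/2$. Hence $|k_\delta|\ge c\,\delta^{n+2}$.

It remains to remove the cutoff $\prod\psi$. The error is bounded by the expectation of

$$C(1+N)^C\Big(1+\sum_j\frac1{d(x,z_j)}\Big)\,\mathbf 1\{\min_jd(x,z_j)\le2R\}.$$

By rotation invariance, we may average this over $x$. The integral of $1/d(\cdot,z_j)$ over a set of area $CNR^2$ is at most $C\sqrt N R$. So the error is $O(L^CR)$.

Altogether, the left side of (II.8) is at most $L^C(\delta^{-n-3}e^{-cL^{2/3}}+\delta^{1/4})$ in modulus. Choose $c'$ small. ∎

**Proof of Theorem 2.** We show that $\langle G\rangle=e^{-I[g]}+O(e^{-cL^{2/3}})$, by induction on the number of factors. For no factors this is trivial. Append a factor $1+tf$, where the support of $\bar\partial f$ is disjoint from the preceding supports. Cauchy's formula and the singlet property give

$$S(f)\Phi=-\frac1\pi\int J_{\bar\partial f(x)}(x)\,\Phi\;d^2x .$$

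By Proposition 5,

$$\langle G\,S(f)\rangle=\langle G\rangle\,\frac1\pi\int{\rm tr}\,(g^{-1}\partial g\;\bar\partial f)\,d^2x+O(e^{-cL^{2/3}}).$$

By (I.4), the coefficient of $t$ in $e^{-I[g(1+tf)]}$ obeys the same recursion without the error. ∎

To identify the CS term, put $a=-dg\,g^{-1}$. Equation (I.4) says that $-\pi\,\delta I/\delta a_{\bar z}=a_z$. The two components obey

$$\partial a_{\bar z}-\bar\partial a_z+[a_z,a_{\bar z}]=0 .$$

This is the Gauss law of $SU(n)$ CS theory at level one in holomorphic quantization, with the sign of the level fixed by orientation [16]. Its commutator comes from the cubic term of the CS action.

Both terms can be seen directly. Average each $J$ radially over a small disc about its argument, with the discs disjoint. Up to $O(e^{-cL^{2/3}})$,

$$\langle J_{X_1}(x_1)J_{X_2}(x_2)\rangle=-\frac{{\rm tr}\,X_1X_2}{(x_1-x_2)^2},$$

$$\langle J_{X_1}(x_1)J_{X_2}(x_2)J_{X_3}(x_3)\rangle_{\rm sym}=\frac{{\rm tr}\,[X_1,X_2]X_3}{2(x_1-x_2)(x_2-x_3)(x_3-x_1)}. \tag{II.11}$$

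Here "sym" denotes the average over the six operator orderings. The second formula follows from (II.8), which gives $-{\rm tr}\,[X_1,X_2]X_3/\big((x_1-x_3)^2(x_2-x_3)\big)$ for the ordering written. The first term of $I[e^f]$ has no part cubic in $f$. So (II.11) measures exactly the topological cubic term.

### iv) Sum rule and spinon statistics

Define the spin pair correlation $\nu$ by

$$\int F\,d\nu=-\Big\langle\sum_{i\ne j}F(z_i,z_j)(E_{21})_i(E_{12})_j\Big\rangle .$$

**Corollary 1.** *The measure $\nu$ is positive, its mass is $\langle N\rangle/n\ge cL^2$, and*

$$\int d(x,y)^2\,d\nu\to1\qquad(L\to\infty).$$

Spin correlations are thus antiferromagnetic at every distance. Their root mean square range is $O(1/L)$, with no logarithmic loss.

*Proof.* Fix $x,y$ and the particles of species $3,\dots,n$. Let $\mathbf a,\mathbf b$ be the remaining particles of species 1 and 2. By antisymmetry and the Vandermonde formula, the integrand of $\nu$ has the form

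$$F(\mathbf a)\,\overline{F(\mathbf b)}\prod_{i,j} d(a_i,b_j)^{-2\gamma}.$$

In terms of unit spinors, $-\log d(a,b)^2=\sum_{k\ge1}|a^\dagger b|^{2k}/k$ is a positive semidefinite kernel. The same holds for the exponential of its sum over pairs. Hence $\nu\ge0$.

The singlet property gives the mass of $\nu$, and Lemma 3 gives $\langle N\rangle\ge cL^2$. For scalar $f,h$ and traceless $X,Y$, the singlet property also gives

$$\langle S(fX)S(hY)\rangle=\tfrac12\,{\rm tr}\,XY\int\big(f(x)-f(y)\big)\big(h(x)-h(y)\big)\,d\nu .$$

Theorem 1 and a partition of unity show that $\nu(d\ge L^{-1/2})\to0$. Put $m_2=\int d^2\,d\nu$. By Taylor expansion and rotation invariance, the right side equals

$${\rm tr}\,XY\;m_2\Big(\frac1\pi\int\partial f\,\bar\partial h\,d^2z+o(1)\Big)+o(1).$$

Choose $\bar\partial f,\bar\partial h$ with disjoint supports and $\int\partial f\,\bar\partial h\ne0$. Comparison with Theorem 2 gives $m_2\to1$. ∎

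Finally, pin $q$ spinons at points $w_1,\dots,w_q$ in (I.1). Their spins label $n^q$ states. The monodromy of these states under an exchange is the permutation of the spins times $e^{i\pi(1-1/n)}$, which is the semion phase for $n=2$. It agrees with the Berry holonomy when the Gram matrix of the states is a multiple of the identity, independent of the $w_a$ [6,7].

The Gram matrix is proportional to the spin resolved $q$-point density. The next statement is therefore this criterion, after smoothing over the positions.

**Corollary 2.** *For fixed smooth scalar functions $f_a$ with disjoint supports, and arbitrary matrices $X_a$,*

$$\Big\langle\prod_{a=1}^qS(f_aX_a)\Big\rangle=\langle N^q\rangle\Big[\prod_a\frac{{\rm tr}X_a}{n}\int f_a\,d\mu+O(1/L)\Big].$$

*Proof.* The factors commute. By Theorem 1, any term with a traceless $X_a$ is negligible, so only densities remain.

At fixed $N$, apply the identity of Step 1 to all $N$ particles, with no frozen ones. The antisymmetric holomorphic sections are now the multiples of $\Phi_M$. This gives

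$${\rm Var}\sum_jf(z_j)\le\mathbb E\sum_j|\bar\partial f(z_j)|^2\le CN,$$

first for $\tau>0$ and then in the limit. By rotation invariance, the conditional expectation of the product of densities is $N^q\prod\int f_a\,d\mu+O(N^{q-1/2})$. Finally, $\langle N^{q-1/2}\rangle\le\langle N^q\rangle/\langle N^{1/2}\rangle$, and Lemma 3 gives $\langle N^{1/2}\rangle\ge cL$. ∎

## III. CONCLUSION

We have derived the spin sector of the nonabelian Landau–Ginzburg theory from its wave function, for every $SU(n)$. Spin rigidity takes the form of the inequality (II.2), in which the frozen spinons supply the mass. It implies short ranged spin correlations. Fusing $n$ spinons turns this decay into the Ward identity (II.8), which determines both the level and the cubic term.

Three limitations should be stated.

First, like the derivation in Ref. [1], our results concern the spinon wave function. The holon factor of the full electron state changes the distribution of positions and contributes curvature of the opposite sign. We prove nothing about that state.

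Second, the bound (I.3) is a stretched exponential with a polynomial prefactor. It is effective beyond a distance of order $(\log L)^{3/2}$ in microscopic units. We do not obtain pure exponential decay.

Third, Corollary 2 verifies the criterion for semion statistics only after smoothing. A pointwise statement about Berry phases would need stronger control of singlet correlations.

## References

1. A. Balatsky, *Spin Singlet Quantum Hall Effect and Nonabelian Landau-Ginzburg Theory*, arXiv preprint (April 1992).
2. A. V. Balatsky and E. Fradkin, Phys. Rev. B **43**, 10622 (1991).
3. S. M. Girvin, A. H. MacDonald, M. P. A. Fisher, S.-J. Rey and J. P. Sethna, Phys. Rev. Lett. **65**, 1671 (1990).
4. J. Fröhlich and U. M. Studer, Rev. Mod. Phys. **65**, 733 (1993); N. Read and D. Green, Phys. Rev. B **61**, 10267 (2000).
5. G. Moore and N. Read, Nucl. Phys. B **360**, 362 (1991).
6. B. Blok and X.-G. Wen, Nucl. Phys. B **374**, 615 (1992).
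7. N. Read, Phys. Rev. B **79**, 045308 (2009); P. Bonderson, V. Gurarie and C. Nayak, Phys. Rev. B **83**, 075303 (2011).
8. D. C. Brydges and P. Federbush, Commun. Math. Phys. **73**, 197 (1980); W.-S. Yang, J. Stat. Phys. **49**, 1 (1987).
9. F. Cornu and B. Jancovici, J. Stat. Phys. **49**, 33 (1987); R. Bauerschmidt and C. Webb, *The Coleman correspondence at the free fermion point*, J. Eur. Math. Soc. **26** (2024).
10. OpenAI, *A Fock-space inequality and the Laughlin spectral gap*, preprint (2026); M. G. Scheer and E. Khalaf, arXiv:2610.18854.
11. A. Seidel and X. Tang, arXiv:2612.41373.
12. L. Hörmander, Acta Math. **113**, 89 (1965); J.-P. Demailly, *Complex Analytic and Differential Geometry*, Chs. VII–VIII.
13. S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton, 1982); B. Helffer and J. Sjöstrand, J. Stat. Phys. **74**, 349 (1994). For Bergman kernels, see M. Christ, J. Geom. Anal. **1**, 193 (1991).
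14. A. M. Polyakov and P. B. Wiegmann, Phys. Lett. B **131**, 121 (1983); E. Witten, Commun. Math. Phys. **92**, 455 (1984).
15. H. Finner, Ann. Probab. **20**, 1893 (1992). For Cauchy determinants in the stability of Coulomb gases, see J. Fröhlich, Commun. Math. Phys. **47**, 233 (1976).
16. S. Elitzur, G. Moore, A. Schwimmer and N. Seiberg, Nucl. Phys. B **326**, 108 (1989).
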